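\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1: }}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}

\title{\textbf{Reducible conformal holonomy on the singular set and application to twistor spinors with zeros}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

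\begin{abstract}
If the holonomy of a conformal structure preserves a totally lightlike subspace of dimension $k$, then off a singular set the conformal class locally contains a Ricci-isotropic Walker metric. We extend this description to every point, in any signature. The only obstruction occurs in signature $(2,2)$, and we determine it. We then show that for $k\geq2$ the smallest stratum of the singular set is rigid. On a connected analytic manifold, one point of this stratum forces conformal flatness if $k=2$, and a further holonomy reduction if $k\geq3$. We give a normal form for the metric at such points, and compact examples showing that the reduction is optimal. This yields the local form of the metric at a non-isolated zero of a twistor spinor, for analytic metrics in all signatures, and for smooth metrics and real (half-)spinors in signatures $(2,2)$, $(3,2)$ and $(3,3)$.
\end{abstract}

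\section{Introduction}

A conformal manifold $(M,c)$ of signature $(p,q)$ and dimension $n=p+q\geq3$ carries a canonical metric connection on its standard tractor bundle $\cT$. Its holonomy is the conformal holonomy group $Hol(M,c)\subset O(p+1,q+1)$. Nondegenerate invariant subspaces of this group correspond to Einstein metrics and to special products of Einstein metrics, cf.\ \cite{arm,baju,nc}. A degenerate invariant subspace contains a totally lightlike one, and so leads to a parallel, totally lightlike distribution $\cH\subset\cT$ of some rank $k\geq1$.

The geometric meaning of $\cH$ was found by Lischewski \cite[Theorem 1]{li}. Locally on an open and dense subset of $M$ there are a metric $g\in c$ and a totally lightlike distribution $L\subset TM$ of rank $k-1$ with
\begin{equation}\label{walker}
L\text{ is parallel for }\nabla^g,\qquad Ric^g(TM)\subset L,
\end{equation}
and every such Ricci-isotropic Walker metric gives rise to a distribution $\cH$. For $k=1$ these are the Ricci-flat metrics. The case $k=2$ is treated in \cite{ln}, and the case where $\cH$ has a parallel volume form in \cite{nc}.

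These results say nothing about the omitted points. With $\mathcal I\subset\cT$ the canonical lightlike line, put
\[
\Sigma=\{x\mid\mathcal I_x\subset\cH_x^\bot\},\qquad
\Sigma_0=\{x\mid\mathcal I_x\subset\cH_x\},\qquad
\Sigma_1=\Sigma\setminus\Sigma_0 .
\]
We call the points of $\Sigma$ \emph{singular} and all others \emph{regular}. By the theory of curved orbits of \v{C}ap, Gover and Hammerl \cite{cgh}, $\Sigma_0$ and $\Sigma_1$ are submanifolds, of dimensions $k-1$ and $n-k$ if nonempty, and they inherit Cartan geometries. When $\cH$ comes from a twistor spinor, $\Sigma_0$ is its zero set. This set is totally lightlike and carries a projective structure \cite{li2}; see \cite{lezero} for Lorentzian signature. All of this concerns the strata themselves or their complement. The aim of this article is to describe the conformal structure on a full neighbourhood of a singular point.

Our first result extends \cite[Theorem 1]{li} to all of $M$. Here $\D$ is the invariant operator from densities of weight one to tractors, recalled in (\ref{thomas}).

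\begin{thm}\label{A}
Let $\cH\subset\cT$ be parallel and totally lightlike of rank $k$, with $(n,k)\neq(4,3)$, and let $g\in c$. Then every point of $M$ has a neighbourhood $U$ with a smooth map $\xi:U\to\R^k$ such that
\[
\cH_{|U}=\spn(\D\xi_1,\dots,\D\xi_k).
\]
The zero set of $\xi$ is $\Sigma\cap U$, the rank of $d\xi$ is $k$ on $\Sigma_1$ and $k-1$ on $\Sigma_0$, and the metric $|\xi|^{-2}g$ satisfies (\ref{walker}) on the whole of $U\setminus\Sigma$.

For $(n,k)=(4,3)$ the same holds at all regular points. It holds at $x\in\Sigma$ if and only if the connection on $\cH_{|\Sigma}$ is flat near $x$, and this condition can fail.

Conversely, suppose that a metric in $c$ satisfies (\ref{walker}) on the complement of a closed set which is a finite union of submanifolds of codimension at least two. Then the associated distribution $\cH$ extends to a parallel distribution on $M$.
\end{thm}

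For $k\geq2$ the set $\Sigma$ is of the kind allowed in the converse. Our second result shows that in this range a point of $\Sigma_0$ strongly restricts the geometry. Put
\[
\cE=\cH^\bot/\cH,\qquad r=\operatorname{rk}\cE=n+2-2k .
\]
Write the elements of $V=\R^{p+1,q+1}=\R^k\oplus E\oplus\R^k$ as $z=(\xi,v,\eta)$, with $\langle z,z\rangle=2\xi\cdot\eta+\langle v,v\rangle$. Let $H=\{\xi=0,\ v=0\}$ and
\[
\fk=\{A\in\mathfrak{so}(V)\mid A(H^\bot)\subset H,\ \tr A_{|H}=0\}
\cong\mathfrak{sl}(H)\ltimes\big((E\otimes H)\oplus\Lambda^2H\big).
\]

\begin{thm}\label{B}
Let $k\geq2$ and $\Sigma_0\neq\emptyset$. Then $\cE$ and $\Lambda^k\cH$ are flat on an open set $O$ whose closure contains $\Sigma_0$. If $k=2$, then $c$ is conformally flat on $O$. If $r=0$, one can take $O\supset\Sigma_0$.

In particular, if $(M,c)$ is connected and real-analytic, then it is conformally flat for $k=2$, and $\mathfrak{hol}(M,c)\subset\fk$ for $k\geq3$.
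\end{thm}

If $\cE$ is definite, then $\Sigma_1=\emptyset$. So on a connected analytic Lorentzian manifold which is not conformally flat, an invariant lightlike plane has no singular points at all. Theorem \ref{B} fails for $k=1$, by the conformal completion of the Eguchi--Hanson metric in \cite{kr}. If $k=2$ and one \emph{assumes} that $\Lambda^2\cH$ has a parallel section, there is a conformal vector field with a zero of higher order. Flatness on an open set is then due to Frances \cite{fr} in Lorentzian signature and to Frances and Melnick \cite{fm} in general. Our proof does not use any symmetry.

Next we determine the metrics to which Theorem \ref{B} leads. There are two kinds of \emph{model metrics}.
\begin{itemize}
\item[(I)] Let $Q\cong S^p\times S^q$ be the space of lightlike rays in $V$. A section $z$ of the light cone over $Q$ gives the conformally flat metric $g_0=\langle dz,dz\rangle$, with $\cH=Q\times H$.
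\item[(II)] For $(n,k)=(4,3)$, take functions $\Gamma^c_{ab}=\Gamma^c_{ba}$ and $T^c_b$ of $(x^1,x^2)$ with $\Gamma^a_{ab}=0$ and $T^a_a=0$, and put
\begin{equation}\label{II}
g_0=2\,dx^a\,(dy_a-\Gamma^c_{ab}y_c\,dx^b)+2\,(y_a\,dx^a)(T^c_by_c\,dx^b).
\end{equation}
We shall see that $g_0$ carries a distribution $\cH$ with $\Sigma=\{y=0\}$.
\end{itemize}
The metrics (II) are modified Riemannian extensions in the sense of \cite{cggv}. For $T=0$ they are the Patterson--Walker metrics studied in \cite{hs,pw}.

Call a smooth symmetric $2$-tensor $b$ \emph{admissible} for $g_0$ if on the regular set $b(L^\bot,\cdot)=0$ and $f^2b$ is divergence-free for the local Walker metrics $f^2g_0$ belonging to $\cH$. These conditions are linear in $b$. In case (I), use the coordinates $x_i=\xi_i/\xi_1$, $y^i=\eta^i/\xi_1$ ($2\leq i\leq k$) and $w=v/\xi_1$ on the dense set $\{\xi_1\neq0\}$. A smooth tensor $b$ is then admissible exactly if on this set
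\begin{equation}\label{chart}
\xi_1^{-2}(g_0+b)=2\,dx_i\,dy^i+\langle dw,dw\rangle+B^{ij}dx_i\,dx_j,\qquad \sum_i\frac{\partial B^{ij}}{\partial y^i}=0 .
\end{equation}

\begin{thm}\label{C}
Let $k\geq2$, and let $\cE$ and $\Lambda^k\cH$ be flat near $x\in\Sigma$. Then on a neighbourhood of $x$ one has $c=[g_0+b]$ with $b$ admissible, where $g_0$ is of type (I) if $(n,k)\neq(4,3)$ and of type (II) otherwise.

Conversely, let $g_0$ be a model metric and $b$ admissible. Then $g_0+b$ is a metric which carries a parallel, totally lightlike $\cH$ of rank $k$ with $\cE$ and $\Lambda^k\cH$ flat, and it has the same $L$, $\Sigma_0$ and $\Sigma_1$ as $g_0$.

For $3\leq k\leq\min(p,q)+1$ there is a real-analytic admissible $b$ on all of $Q$ with $\mathfrak{hol}(Q,[g_0+b])=\fk$. Thus the holonomy bound in Theorem \ref{B} is attained.
\end{thm}

By Theorem \ref{B}, the flatness hypothesis is automatic if $r=0$, and also if $(M,c)$ is connected and analytic with $\Sigma_0\neq\emptyset$. At singular points where it fails, we claim no normal form beyond Theorem \ref{A}.

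Finally we turn to twistor spinors. In signatures $(2,2)$, $(3,2)$ and $(3,3)$, \cite[Theorem 2]{li} reduces non-generic real twistor (half-)spinors without zeros to parallel pure spinors. The metrics carrying those are known from \cite{br,kath} and have the form of the right-hand side of (\ref{chart}). We can now include the zeros.

\begin{thm}\label{S}
Let $\varphi\not\equiv0$ be a twistor spinor on a connected conformal spin manifold $(M,c)$ whose zero set $Z_\varphi$ has dimension $d\geq1$.
\begin{itemize}
\item[(a)] Let $(M,c)$ be analytic. Then near each zero $c$ has the form of Theorem \ref{C} with $k=d+1$, and $c$ is conformally flat if $d=1$. If $M$ is simply connected, the complex twistor spinors vanishing on $Z_\varphi$ form a space of dimension $2^{\lfloor n/2\rfloor-d}$.
\item[(b)] If $d=\lfloor n/2\rfloor$, the normal form holds without analyticity. This covers every real twistor (half-)spinor with a zero in signatures $(2,2)$, $(3,2)$ and $(3,3)$. Conversely, each metric of Theorem \ref{C} with $k=\lfloor n/2\rfloor+1$ locally has a real twistor spinor with zero set $\Sigma_0$.
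\end{itemize}
Moreover, for all $p,q\geq2$ there are analytic metrics of signature $(p,q)$ on $S^p\times S^q$ which are not conformally flat and admit nontrivial twistor spinors with zeros.
\end{thm}

Section \ref{basic} collects the tractor calculus we need and treats the regular set. Theorems \ref{A}, \ref{B} and \ref{C} are proved in sections \ref{secA}, \ref{secB} and \ref{secC}, and Theorem \ref{S} in section \ref{secS}.

\section{Basic facts about tractors and the regular set}\label{basic}

We use the conventions of \cite{baju,li}. A metric $g\in c$ splits $\cT$ as $\R\oplus TM\oplus\R$, with quadratic form $2\alpha\beta+g(Y,Y)$ and connection
\begin{equation}\label{conn}
\nabla_X(\alpha,Y,\beta)=\big(X\alpha+K(X,Y),\ \nabla^g_XY+\alpha X-\beta K(X),\ X\beta-g(X,Y)\big).
\end{equation}
Here $K=\frac1{n-2}\big(\frac{scal}{2(n-1)}g-Ric\big)$, and we identify bilinear forms with endomorphisms. Put $s=(1,0,0)$ and $s_+=(0,0,1)$. Then $s$ spans $\mathcal I$ and $\nabla_Xs=(0,X,0)$. Replacing $g$ by $f^2g$, with $f>0$, replaces $s$ by $fs$. The curvature of $\nabla$ is
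\begin{equation}\label{curv}
\begin{aligned}
\Omega(X,Y)(\alpha,Z,\beta)&=\big(g(C(X,Y),Z),\ W(X,Y)Z-\beta C(X,Y),\ 0\big),\\
C(X,Y)&=(\nabla^g_XK)Y-(\nabla^g_YK)X,\\
W(X,Y)Z&=R(X,Y)Z+K(Y,Z)X-K(X,Z)Y+g(Y,Z)K(X)-g(X,Z)K(Y),
\end{aligned}
\end{equation}
so that $\Omega s=0$. With $\Delta=\tr\operatorname{Hess}$, the tractor
\begin{equation}\label{thomas}
\D\xi=\big(\tfrac1n(\xi\tr K-\Delta\xi),\ \grad\xi,\ \xi\big)
\end{equation}
does not change when $(g,\xi)$ is replaced by $(f^2g,f\xi)$, see \cite{beg}.

We shall also meet connections which need not be normal. Consider a metric connection on a bundle of rank $n+2$, and a lightlike section $s$ such that $g=\langle\nabla s,\nabla s\rangle$ is nondegenerate. In the splitting defined by $s$ and $\nabla s$, it has the shape (\ref{conn}) for some metric connection on $TM$ and some bilinear form $K$. The components of $\Omega s$ are the torsion of the former and the skew part of the latter. We call $\nabla$ \emph{torsion-free} if $\Omega s=0$. Then (\ref{conn}) holds with the Levi-Civita connection and a symmetric $K$.

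Now let $\cH$ be parallel and totally lightlike of rank $k$. Let $\bar s=\langle s,\cdot\rangle$ be the induced section of $\cH^*=\cT/\cH^\bot$. Its zero set is $\Sigma$, and $(\nabla_X\bar s)(\alpha,Y,\beta)=g(X,Y)$. At regular points $L=\pr_{TM}(\cH\cap s^\bot)$ is totally lightlike of rank $k-1$, and
\begin{equation}\label{Lperp}
L^\bot=\{X\mid\nabla_X\bar s\in\R\bar s\}.
\end{equation}
At singular points, the annihilator in $\cH$ of the image of $\nabla\bar s$ is
\begin{equation}\label{ann}
(\operatorname{im}\nabla\bar s)^\circ=\cH\cap\R s .
\end{equation}
Hence $\nabla\bar s$ has rank $k$ on $\Sigma_1$ and rank $k-1$ on $\Sigma_0$.

We call $g$ \emph{adapted} if $s_+\in\cH$. This is impossible at singular points. Parts (a) and (b) of the next lemma recover the result of \cite{li} on the entire regular set.

\begin{lem}\label{reg}
The following holds for every torsion-free connection preserving $\cH$.
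\begin{itemize}
\item[(a)] On the regular set, $L^\bot$ is integrable, and $g$ is adapted if and only if $\nabla\bar s$ vanishes on $L^\bot$. Adapted metrics exist near every regular point. If $g$ is adapted, then $f^2g$ is adapted if and only if $\grad f\in L$.
\item[(b)] If $g$ is adapted, then $\cH=0\oplus L\oplus\R$, the distribution $L$ is parallel, and $K(TM)\subset L$. As bundles with connection, $\cE\cong L^\bot/L$ and $\Lambda^k\cH\cong\Lambda^{k-1}L$.
\item[(c)] Let $\mu\neq0$ be a parallel section of $\Lambda^k\cH$, and put
\[
\nu(X_1,\dots,X_{k-1})=\mu(\bar s,\nabla_{X_1}\bar s,\dots,\nabla_{X_{k-1}}\bar s).
\]
The form belonging to $f^2g$ is $f^k\nu$. For adapted $g$, the form $\nu$ is dual to a parallel section of $\Lambda^{k-1}L$. For every $g$ we have $\Sigma=\{\nu=0\}$ and $\Sigma_0=\{\nu=0,\ d\nu=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
If $s_+\in\cH$, then $\cH\subset s_+^\bot$, so $\cH=0\oplus L\oplus\R$ and $\cH^\bot=0\oplus L^\bot\oplus\R$. Now (b) is read off from (\ref{conn}), and $\nabla\bar s$ vanishes on $L^\bot$. Conversely, if $\nabla\bar s$ vanishes on $L^\bot$, then $\pr_{TM}\cH=L$. So $\cH$ contains a tractor $(\alpha,0,1)$, and $\alpha=0$ as it is lightlike.

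For arbitrary $g$ write $\nabla_X\bar s=\vartheta(X)\bar s$ on $L^\bot$. For sections $X,Y$ of $L^\bot$, the equation $\Omega(X,Y)\bar s=0$ reads
\[
\nabla_{[X,Y]}\bar s=(X\vartheta(Y)-Y\vartheta(X))\,\bar s .
\]
So $L^\bot$ is integrable and $\vartheta$ is closed along its leaves. The metric $f^2g$ is adapted exactly if $d\log f=-\vartheta$ on $L^\bot$, and this can be solved locally. This proves (a).

The scaling rule in (c) is clear. For adapted $g$ we have $\mu=s_+\wedge\ell$ with $\ell\in\Gamma(\Lambda^{k-1}L)$ parallel, and $\nu=\ell^\flat$. In particular $\nu\neq0$ off $\Sigma$. On $\Sigma$ we have $\nu=0$ and $d\nu=k\,\mu(\nabla\bar s,\dots,\nabla\bar s)$, so (\ref{ann}) gives the last claim.
\end{proof}

For the normal connection, $K(TM)\subset L$ is equivalent to $Ric(TM)\subset L$, since either condition forces $scal=0$. Thus adapted metrics satisfy (\ref{walker}). Conversely, (\ref{walker}) makes $0\oplus L\oplus\R$ parallel.

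For any metric with a parallel, totally lightlike $L$, pair symmetry gives $R(L,L^\bot)=0$. Suppose that $Y\in L$, or that $Y\in L^\bot$ and $L^\bot/L$ is flat. Then $X\mapsto R(X,Z)Y$ takes values in $L$, and by the Bianchi identity it agrees on $L$ with $R(Y,Z)$. Therefore
\begin{equation}\label{ric}
Ric(Y,Z)=\tr\big(R(Y,Z)_{|L}\big).
\end{equation}

\begin{lem}\label{regcurv}
On the regular set, the normal connection has the following properties.
\begin{itemize}
\item[(a)] $\Omega(L,L^\bot)=0$. Where $\cE$ is flat, $\Omega(L^\bot,L^\bot)=0$.
\item[(b)] The curvature forms of $\cE$ and $\Lambda^k\cH$ vanish upon insertion of a vector of $L$.
\item[(c)] If $k=2$, then $\Omega(L,\cdot)=0$ on every open set where $\Lambda^2\cH$ is flat.
\end{itemize}
\end{lem}

\begin{proof}
Let $g$ be adapted. Then $K$ and $\nabla^g_XK$ take values in $L$ and vanish on $L^\bot$. By (\ref{curv}), $C(X,Y)=0$ and $W(X,Y)=R(X,Y)$ for $X,Y\in L^\bot$. By pair symmetry, flatness of $L^\bot/L$ means $R(L^\bot,L^\bot)=0$. This gives (a).

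For $X,Y\in L^\bot$ and $l\in L$, the Bianchi identity gives $R(X,Y)l=0$. Hence $g(R(l,\cdot)X,Y)=0$, which is (b) for $\cE$. For $\Lambda^k\cH$ use (\ref{ric}) and $Ric(L,\cdot)=0$.

In (c), $L$ is locally spanned by a parallel field $l$, and $K=\kappa\,l^\flat\otimes l^\flat$. From $\dv K=d\tr K=0$ we get $l(\kappa)=0$. Since also $R(l,\cdot)=0$, (\ref{curv}) gives $C(l,\cdot)=0$ and $W(l,\cdot)=0$.
\end{proof}

\begin{lem}\label{ext}
Let $A\subset M$ be closed and a finite union of submanifolds of codimension at least two. For any vector bundle with connection over $M$, parallel subbundles and parallel sections over $M\setminus A$ extend to parallel ones over $M$.
\end{lem}

\begin{proof}
Around a point of $A$ choose a coordinate box $I\times I'$, with $I$ an interval, such that some slice $\{t_0\}\times I'$ misses $A$. Extend the given object from this slice by parallel transport along the segments $I\times\{w\}$. The projection of $A$ to $I'$ has measure zero. So the smooth extension agrees with the given object on a dense set, and hence everywhere off $A$. It is parallel by continuity.
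\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

Let $\pi:\cB\to M$ be the principal bundle of isometries $u:V\to\cT_x$ with $u(H)=\cH_x$. It inherits a connection from $\nabla$. Define $\tau:\cB\to Q$ by $\tau(u)=[u^{-1}s]$. As $\nabla_Xs=(0,X,0)$, the differential of $\tau$ maps each horizontal space isomorphically onto the tangent space of $Q$.

So if a local section $u$ is horizontal at $x$, then $\tau\circ u$ is a diffeomorphism near $x$. It identifies $\Sigma_0$ and $\Sigma_1$ with open parts of
\[
Q_0=\{\xi=0,\ v=0\},\qquad Q_1=\{\xi=0,\ v\neq0\}.
\]
This is the comparison argument of \cite{cgh}. Differentiating $s\in\cH$ along $\Sigma_0$ and counting dimensions, we get $T\Sigma_0=\pr_{TM}\cH$.

Such a comparison map need not respect $L^\bot$. We obtain a better one by developing curves which start on the singular set and run inside the leaves of $L^\bot$.

\begin{prop}\label{dev}
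Let $x\in\Sigma_j$, $j\in\{0,1\}$. Let $u_0$ be a section of $\cB$ along $\Sigma_j$ near $x$ such that $\tau\circ u_0$ is a diffeomorphism onto an open subset of $Q_j$. Then $u_0$ extends to a section $u$ over a neighbourhood $U$ of $x$ in $M$ such that $\tau\circ u$ identifies $U$ with an open subset of $Q$, and the following holds.

There is a retraction $\rho$ of $U$ to $\Sigma_j$, given for $j=0$ by $\rho[\xi,v,\eta]=[0,0,\eta]$. Let $\omega_0$ be the pullback by $\rho$ of the connection form of $u_0$. Write $\nabla=d+\omega_0+\omega'$ in the frame $u$, and put $z=u^{-1}s$. Then:
\begin{itemize}
\item[(a)] $\omega'z$ takes values in $H^\bot$.
\item[(b)] If $\cE$ is flat near $x$, then $\omega'z$ takes values in $H$, and $\omega'(X)=0$ for all $X\in L^\bot$.
\item[(c)] If $\Lambda^k\cH$ is flat near $x$, then $\tr\omega'_{|H}=0$.
\end{itemize}
\end{prop}

\begin{proof}
\step{1} We contract a neighbourhood of $o=\tau(u_0(x))$ to $Q_j$. Represent its points by vectors $z=(\xi,v,\eta)$ in a fixed section of the light cone. For $j=0$ put $z_t=(t^2\xi,tv,\eta)$, which is again lightlike. For $j=1$ the map $\xi$ is a submersion at $o$, because $v\neq0$. Complete it to coordinates $(\xi,\zeta)$, and let $z_t$ be the point of the section with coordinates $(t\xi,\zeta)$.

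In both cases $F_t[z]=[z_t]$ fixes $Q_j$ pointwise, $F_1$ is the identity, and $\rho:=F_0$ is a retraction to $Q_j$. With $\lambda=t^{2-j}$ we have
\begin{equation}\label{scale}
z_t-\lambda z\in H^\bot .
\end{equation}

\step{2} Lift each curve $t\mapsto[z_t]$ through $\tau$ to a horizontal curve $u_t[z]$ in $\cB$, starting at the point of the section $u_0$ which lies over $\rho[z]$. This is an ordinary differential equation with parameter $[z]$. Its solution for $[z]=o$ is constant. So for $[z]$ near $o$ the lifts exist on $[0,1]$, depend smoothly on $[z]$, and stay as close to $u_0(x)$ as we wish.

Put $\Phi_t=\pi\circ u_t$, and let $\omega_t$ be the pullback of the connection form by $u_t$. The lifts are horizontal, so the structure equation gives
\begin{equation}\label{dot}
\dot\omega_t(X)=u_t^{-1}\circ\Omega(\dot\Phi_t,d\Phi_tX)\circ u_t .
\end{equation}

\step{3} We show that $\Phi_1$ is a diffeomorphism near $o$. On $Q_j$ it is the inverse of $\tau\circ u_0$. At $o$ we have $\dot\Phi_t=0$, so $\omega_1=\omega_0$ there, and this form vanishes on $\ker d\rho$. On $\ker d\rho$, therefore, $d\Phi_1$ agrees with the isomorphism $T_oQ\to T_xM$ defined by the horizontal space. That isomorphism maps $T_oQ_j$ onto $T_x\Sigma_j$, and so it maps $\ker d\rho$ onto a complement. Hence $d\Phi_1$ is invertible at $o$. We set $u=u_1\circ\Phi_1^{-1}$, so that $\omega'=\int_0^1\dot\omega_t\,dt$.

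\step{4} The tractor $u_tz_t$ is a multiple of $s$, and $\Omega s=0$. So (\ref{dot}) gives $\dot\omega_tz_t=0$. By (\ref{scale}), $\lambda\,\dot\omega_t(X)z\in\dot\omega_t(X)(H^\bot)$. This space lies in $H^\bot$, and in $H$ if $\cE$ is flat. Integration gives (a) and the first half of (b). Part (c) is immediate from (\ref{dot}).

\step{5} By Step 4, $(\omega_t-\omega_0)z$ takes values in $H^\bot$ for every $t$. In the frame $u_t$ and modulo $H^\bot$, the covariant differential of $u_tz_t$ with respect to $(t,[z])$ is therefore
\[
\lambda\,(dz+\omega_0z)+\dot\lambda\,z\,dt .
\]
Let $\xi\neq0$ and $t>0$, so that $\Phi_t[z]$ is regular. By (\ref{Lperp}) we get $\dot\Phi_t\in L^\bot$, and the condition $d\Phi_tX\in L^\bot$ does not depend on $t$. If this condition holds and $\cE$ is flat, then $\dot\omega_t(X)=0$ by (\ref{dot}) and Lemma \ref{regcurv}(a). This completes (b).
\end{proof}

It remains to control $\omega_0$, that is, the connection along the strata.

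\begin{lem}\label{strata}
\begin{itemize}
\item[(a)] $\cH_{|\Sigma_1}$ is flat. On any open subset of $M$ where $\cE$ is flat, $\cT_{|\Sigma_1}$ is flat.
\item[(b)] $W(T\Sigma_0,\cdot)=0$, and $\cE_{|\Sigma_0}$ and $\Lambda^k\cH_{|\Sigma_0}$ are flat.
\item[(c)] If $(n,k)\neq(4,3)$, then $\cT_{|\Sigma_0}$ is flat. If $(n,k)=(4,3)$, every vector tangent to $\Sigma_0$ is a limit of vectors in $L$.
\end{itemize}
\end{lem}

\begin{proof}
Differentiating $\Omega(X,Y)\bar s=0$ at a zero of $\bar s$ gives $\Omega(X,Y)\nabla\bar s=0$. By (\ref{ann}) this means
\begin{equation}\label{sing}
\Omega(X,Y)\cH\subset\cH\cap\R s\qquad\text{for all }X,Y\in T_xM,\ x\in\Sigma .
\end{equation}

(a) On $\Sigma_1$ the right-hand side of (\ref{sing}) is zero. Near $\Sigma_1$ the kernel of $\nabla\bar s$ is a smooth distribution. It equals $T\Sigma_1$ along $\Sigma_1$ and lies in $L^\bot$ elsewhere. So the second claim follows from Lemma \ref{regcurv}(a) by continuity.

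(b) By (\ref{sing}), $W(X,Y)$ annihilates $\pr_{TM}\cH=T\Sigma_0$. Pair symmetry gives $W(T\Sigma_0,\cdot)=0$. For $X\in T\Sigma_0$, (\ref{curv}) now shows that $\Omega(X,Y)$ maps $\cH^\bot\subset s^\bot$ into $\R s\subset\cH$. It also kills $s$. So it acts trivially on $\cE$ and on $\Lambda^k\cH$.

(c) For $k\leq2$ we have $\dim\Sigma_0\leq1$, and there is nothing to prove. Let $k\geq3$ and $x\in\Sigma_0$. Take a section $u$ which is horizontal at $x$, with $\tau(u(x))=[0,0,\eta_0]$. Write given vectors $X_1,X_2\in T_x\Sigma_0$ as $X_i=\pr_{TM}u(0,0,\eta_i)$. We look for $\xi\neq0$ and $v$ with
\[
\xi\cdot\eta_1=\xi\cdot\eta_2=0,\qquad 2\xi\cdot\eta_0+\langle v,v\rangle=0 .
\]
If $k\geq4$, there is a solution with $v=0$. If $r>0$, choose $\xi\neq0$ solving the first two equations. After changing its sign if necessary, the third can be solved for $v$. This leaves only $k=3$, $r=0$, that is, $(n,k)=(4,3)$.

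The points corresponding to $[t^2\xi,tv,\eta_0]$ under $\tau\circ u$ are regular and tend to $x$ as $t\to0$. At these points $u(0,0,\eta_i)\in\cH\cap s^\bot$. So $(X_1,X_2)$ is a limit of pairs of vectors in $L$, and $\Omega(X_1,X_2)=0$ by Lemma \ref{regcurv}(a). If $(n,k)=(4,3)$, the equations can still be solved when $X_1=X_2$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider a section $h$ of $\cH$ with $\langle\nabla h,s\rangle=0$. This condition is conformally invariant and says that $h=(\alpha,\grad f,f)$ for some function $f$. For an adapted metric we have $\alpha=0$ and $\grad f\in L$. The Hessian of $f$ is then symmetric with values in $L$, so it is trace-free and vanishes on $L^\bot$. The same is true of $K$. Hence
\begin{equation}\label{pot}
h=\D f,\qquad \nabla_Xh=0\quad\text{for }X\in L^\bot .
\end{equation}
The first equation extends to $\Sigma$ by continuity. So we have to find a frame of $\cH$ made of such sections.

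Near a regular point take an adapted metric and $k-1$ independent first integrals $f_i$ of $L^\bot$. Then $s_+$ and the sections $(0,\grad f_i,f_i)$ form such a frame.

Let $x\in\Sigma_j$, and suppose that $\cH_{|\Sigma_j}$ is flat near $x$. By Lemma \ref{strata} this is automatic unless $(n,k)=(4,3)$. Define $u_0$ by parallel transport along the rays of a chart of $\Sigma_j$ centred at $x$. It is horizontal at $x$, so Proposition \ref{dev} applies. Flatness gives $\omega_0H=0$, that is, $\omega_0V\subset H^\bot$. With part (a) of the proposition we get $u^{-1}\nabla s\equiv dz$ modulo $H^\bot$. Write $z=(\xi,v,\eta)$ and $h_i=u(0,0,e_i)$. Then $\langle h_i,s\rangle=\xi_i$ and $\langle h_i,\nabla s\rangle=d\xi_i$. So $\langle\nabla h_i,s\rangle=0$ and $h_i=\D\xi_i$.

In any such frame, $\bar s$ and $\nabla\bar s$ have the components $\xi$ and $d\xi$. This gives the statements on the zero set and the rank. Off $\Sigma$, the section $|\xi|^{-1}\sum\xi_i\D\xi_i$ of $\cH$ has the form $(*,\grad|\xi|,|\xi|)$. For the metric $|\xi|^{-2}g$ it becomes $(*,0,1)$, and being lightlike it equals $s_+$. So this metric is adapted.

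Let $(n,k)=(4,3)$, so that $\Sigma=\Sigma_0$. By (\ref{pot}) and Lemma \ref{strata}(c), a frame $\D\xi_i$ of $\cH$ is parallel along $\Sigma$. So flatness of $\cH_{|\Sigma}$ is necessary. The example below shows that it can fail. The converse statement is Lemma \ref{ext}.
\end{proof}

\begin{example}
The Patterson--Walker metric $g=2dx^1dy_1+2dx^2dy_2+2(x^1)^2y_1(dx^2)^2$ on $\R^4$ has $K=2x^1(dx^2)^2$. The tractors
\[
h_0=(1,-y_1\partial_{y_1}-y_2\partial_{y_2},0),\quad
h_1=(0,\partial_{x^1},y_1),\quad
h_2=(0,\partial_{x^2}-(x^1)^2y_1\partial_{y_2},y_2)
\]
span a totally lightlike $\cH$ with $\Sigma=\{y=0\}$. By (\ref{conn}),
\[
\nabla h_0=dx^1\,h_1+dx^2\,h_2,\qquad\nabla h_1=0,\qquad\nabla h_2=dx^2\,\big(2x^1h_0-(x^1)^2h_1\big).
\]
So $\cH$ is parallel, and $\Omega(\partial_{x^1},\partial_{x^2})h_2=2h_0\neq0$.
\end{example}

\section{Proof of Theorem \ref{B}}\label{secB}

We transport the flatness found in Lemma \ref{strata}(b) along lightlike geodesics. Fix $g\in c$ and an open, fibrewise star-shaped neighbourhood of the zero section of $TM$ on which every $\exp_x$ is a local diffeomorphism. Let $N$ be the manifold of lightlike vectors $Y\in T_xM$ in this neighbourhood with $x\in\Sigma_0$ and $Y\notin(T_x\Sigma_0)^\bot$. As $k\geq2$, there are such vectors at every $x\in\Sigma_0$. Put $\phi_t(Y)=\exp(tY)$ and $O=\phi_1(N)$. Then $O$ contains $\phi_t(N)$ for $0<t\leq1$, so its closure contains $\Sigma_0$.

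\begin{prop}\label{transport}
The set $O$ is open. Let $\cF\to M$ be a vector bundle with connection such that $\cF_{|\Sigma_0}$ is flat and such that, on $O\setminus\Sigma$, its curvature vanishes upon insertion of a vector of $L$. Then $\cF$ is flat on $O$.
\end{prop}

\begin{proof}
Let $Y\in N$ have foot point $x$, and put $\gamma(t)=\phi_t(Y)$.

\step{1} The map $\phi_1$ is a submersion. Indeed, varying $Y$ in the light cone of $T_xM$ and using the Gauss lemma, we see that the image of $d\phi_1$ contains $\dot\gamma(1)^\bot$. Next choose a curve in $N$ through $Y$ whose foot point has a velocity $X$ with $g(X,Y)\neq0$. It defines a variation through lightlike geodesics, so its Jacobi field $J$ has constant product with $\dot\gamma$. Thus $g(J(1),\dot\gamma(1))=g(X,Y)\neq0$, and $d\phi_1$ is onto. In particular $O$ is open.

\step{2} Except at isolated values of $t$, the point $\gamma(t)$ is regular and $\dot\gamma(t)\in L$. To see this, note that by (\ref{conn})
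\[
\nabla_{\dot\gamma}\nabla_{\dot\gamma}s=K(\dot\gamma,\dot\gamma)\,s .
\]
The section $\bar s$ solves the same linear equation, and $\nabla_Y\bar s\neq0$ because $Y$ is not orthogonal to $\pr_{TM}\cH_x$. So its zeros on $\gamma$ are isolated. The equation also shows that the plane spanned by $s$ and $(0,\dot\gamma,0)$ is parallel along $\gamma$. This plane meets $\cH$ nontrivially at $t=0$, and hence for all $t$. At regular points $s\notin\cH$, so $\dot\gamma\in L$.

\step{3} Pull $\cF$ back to $[0,1]\times N$ by $\phi$. By Step 2 and continuity, the curvature vanishes upon insertion of $\partial_t$. So parallel transport in the $t$-direction identifies $\phi_0^*\cF$ and $\phi_1^*\cF$ as bundles with connection. The first is flat, because $\phi_0$ maps into $\Sigma_0$. By Step 1, $\cF$ is flat on $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{regcurv}(b) and \ref{strata}(b), the proposition applies to $\cE$ and to $\Lambda^k\cH$. If $k=2$, Lemma \ref{regcurv}(c) then gives $\Omega(L,\cdot)=0$ on $O\setminus\Sigma$. As $\Sigma_0$ is a curve, the proposition applies once more, now to $\cT$.

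If $r=0$, then $T\Sigma_0$ is maximal lightlike in split signature, and it locally has a totally lightlike complement. The small nonzero vectors of this complement belong to $N$. So $O\cup\Sigma_0$ is open, and we may replace $O$ by it.

If $(M,c)$ is analytic, then so is the parallel distribution $\cH$. On a connected $M$, the curvatures which vanish on $O$ then vanish everywhere.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{secC}

Throughout this section $k\geq2$. The Walker metrics in the definition of admissibility are the adapted ones. It does not matter which of them is used: two differ by a factor with gradient in $L$, while $b$ is trace-free and vanishes on $L$. In case (I) the metric $\xi_1^{-2}g_0$ is adapted, with $L^\bot=\{dx_i=0\}$, and this gives (\ref{chart}).

\begin{lem}\label{pert}
Let $L$ be parallel and totally lightlike of rank $k-1$ for $g$, and let $b$ be symmetric with $b(L^\bot,\cdot)=0$. Then $g'=g+b$ is a metric for which $L$ is parallel and totally lightlike, with the same $L^\bot$ and the same connection on $L^\bot/L$. On $\Lambda^{k-1}L$ we have $\nabla^{g'}=\nabla^g+\frac12\dv^g b$.
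\end{lem}

\begin{proof}
As an endomorphism, $b$ takes values in $L$ and has square zero. So $g'$ is nondegenerate, and $g'(Z,\cdot)=g(Z,\cdot)$ for $Z\in L^\bot$. All $\nabla^g_Xb$ vanish on $L^\bot$. For $Z\in\Gamma(L^\bot)$ the Koszul formula therefore reduces to
\begin{equation}\label{koszul}
\nabla^{g'}_YZ=\nabla^g_YZ+\tfrac12(\nabla^g_Zb)(Y).
\end{equation}
The map $Z\mapsto(\nabla^g_Zb)(Y)$ sends $TM$ into $L$. So its trace on $L$ is its full trace $(\dv^gb)(Y)$.
\end{proof}

\begin{lem}\label{glue}
Let $g$ be a metric and $\nu$ a smooth $(k-1)$-form on $M$, and let $A$ be as in Lemma \ref{ext}. Suppose that off $A$ the form $\nu$ is dual to a nowhere vanishing section of $\Lambda^{k-1}L$, with $L$ totally lightlike of rank $k-1$. Suppose also that locally off $A$ there are functions $f>0$ such that, for the metric $f^2g$, the form $f^k\nu$ is parallel and $L^\bot/L$ is flat.

Then the normal tractor connection preserves a totally lightlike $\cH$ of rank $k$ on $M$ to which the metrics $f^2g$ are adapted. The bundle $\cE$ is flat, and $\nu$ comes from a parallel section $\mu$ of $\Lambda^k\cH$ as in Lemma \ref{reg}(c).
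\end{lem}

\begin{proof}
By (\ref{ric}), each $f^2g$ satisfies (\ref{walker}), and so it defines $\cH$ and $\mu$ locally. For two such functions, $f_1^k\nu$ and $f_2^k\nu$ are closed. Hence $d(f_1/f_2)\wedge\nu=0$, that is, $\grad(f_1/f_2)\in L$. By Lemma \ref{reg} the local distributions agree. So do the sections $\mu$, as they are determined by $\nu$. Now apply Lemma \ref{ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\step{1} We first construct $\cH$ for the metrics (II). Over a domain with coordinates $x^1,x^2$, consider a bundle with a frame $h_0,h_1,h_2,h^0,h^1,h^2$ whose only nonzero products are $\langle h_A,h^A\rangle=1$. With indices $a,b,c\in\{1,2\}$, define a metric connection by
\begin{equation}\label{frame}
\begin{aligned}
\nabla^0_ah_0&=h_a, &\qquad \nabla^0_ah^0&=-\Pi_{ab}h^b+T^c_ah_c,\\
\nabla^0_ah_b&=\Gamma^c_{ab}h_c+\Pi_{ab}h_0, & \nabla^0_ah^c&=-\delta^c_ah^0-\Gamma^c_{ab}h^b-T^c_ah_0,
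\end{aligned}
\end{equation}
where $\Gamma$ and $\Pi$ are symmetric and $\Gamma^a_{ab}=0$. Its curvature $\Omega^0_{12}$ kills $h_0$, and
\[
\langle\Omega^0_{12}h_b,h^c\rangle=(Ric^\Gamma+\Pi)_{2b}\,\delta^c_1-(Ric^\Gamma+\Pi)_{1b}\,\delta^c_2,\qquad
\langle\Omega^0_{12}h^1,h^2\rangle=T^a_a .
\]
Here $Ric^\Gamma$ is symmetric, since $\Gamma$ preserves $dx^1\wedge dx^2$. So $\Omega^0_{12}$ acts trivially on $h_0^\bot/\R h_0$ if and only if
\begin{equation}\label{normal}
\Pi=-Ric^\Gamma,\qquad T^a_a=0 .
\end{equation}
Assume (\ref{normal}). Then $\Omega^0_{12}h^c=C^ch_0$ for some functions $C^c$.

Pull the bundle back to the space with coordinates $(x^a,y_a)$, and put $z=h_0+y_ch^c$ and $\theta=y_adx^a$. Then
\[
\nabla^0z=dx^a\,h_a+(dy_b-\Gamma^c_{ab}y_cdx^a)\,h^b-\theta\,h^0-T^c_ay_cdx^a\,h_0,
\]
so $\langle\nabla^0z,\nabla^0z\rangle$ is the metric (\ref{II}). To remove the torsion, put
\[
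\kappa=C^1h^2-C^2h^1,\qquad\Psi=\langle h_0,\cdot\rangle\kappa-\langle\kappa,\cdot\rangle h_0,\qquad\nabla^1=\nabla^0+\theta\,\Psi .
\]
The skew endomorphism $\Psi$ kills $z$, and it preserves $\spn(h_0,h_1,h_2)$ and is trace-free there. Hence $\nabla^1z=\nabla^0z$, and $h_0\wedge h_1\wedge h_2$ is $\nabla^1$-parallel. Moreover
\[
\Omega^1z=\Omega^0z+\theta\wedge\Psi\nabla^0z=\big(C^cy_c\,dx^1\wedge dx^2-\theta\wedge(C^1dx^2-C^2dx^1)\big)h_0=0 .
\]
So $\nabla^1$ is torsion-free, with singular set $\{y=0\}$. Lemma \ref{reg} provides the hypotheses of Lemma \ref{glue}. Thus the normal connection of $g_0$ preserves a distribution $\cH$ with the same $L$, adapted metrics and form $\nu$ as $\nabla^1$. By Lemma \ref{reg}(c) the singular sets agree too.

For models of type (I) we put $\nabla^0=\nabla^1=d$ on $Q\times V$.

\step{2} Let $x\in\Sigma_j$ be as in the theorem. We choose $u_0$ in Proposition \ref{dev} so that $d+\omega_0$ and $z$ become the data $\nabla^0$ and $z$ of a model. If $(n,k)\neq(4,3)$, then $\cT_{|\Sigma_j}$ is flat near $x$ by Lemma \ref{strata}. We take $u_0$ parallel. Then $\omega_0=0$, which is the model (I).

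Let $(n,k)=(4,3)$, and choose coordinates $x^a$ on $\Sigma_0$. For a positive multiple $h_0$ of $s$ along $\Sigma_0$, the sections $h_0$ and $h_a=\nabla_ah_0$ form a frame of $\cH_{|\Sigma_0}$. Rescaling $h_0$ by $f$ rescales $h_0\wedge h_1\wedge h_2$ by $f^3$, so we can make this product parallel. Complete the frame by dual sections $h^A$ spanning a totally lightlike complement. The substitution
\[
h^a\mapsto h^a+m^ah_0,\qquad h^0\mapsto h^0-m^ah_a
\]
adds $m^1dx^2-m^2dx^1$ to $\langle\nabla h^1,h^2\rangle$, so we can make this form vanish. The connection on $\cT_{|\Sigma_0}$ then has the shape (\ref{frame}). Here $\Gamma$ and $\Pi$ are symmetric because $\Omega s=0$, and $\Gamma^a_{ab}=0$ by the choice of scale. Lemma \ref{strata}(b) gives (\ref{normal}).

Define $u_0$ on $H$ by radial parallel transport from $x$, and require it to map $\{\eta=0\}$ onto $\spn(h^A)$. The map $\tau\circ u_0$ depends only on $u_{0|H}$, so Proposition \ref{dev} applies. In the frame $u_0\circ\rho$, the connection $d+\omega_0$ is the pullback of (\ref{frame}). For a point $[\xi,\eta]\in U$, the tractor $u_0(0,\eta)$ at $\rho[\xi,\eta]$ is a positive multiple of $h_0$. The tractor $u_0(\xi,0)$ lies in $\spn(h^A)\cap h_0^\bot$, since $\xi\cdot\eta=0$. So for a suitable $g\in c$ we have $z=h_0+y_ah^a$, and $(x^a\circ\rho,y_a)$ are coordinates on $U$. This is the model (II).

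\step{3} In both cases we now have $\nabla z=\nabla^1z+\omega'z$, and $\omega'z$ takes values in $H$. Hence
\[
g=\langle\nabla z,\nabla z\rangle=g_0+b,\qquad b(X,Y)=\langle\omega'(X)z,\nabla^1_Yz\rangle+\langle\omega'(Y)z,\nabla^1_Xz\rangle .
\]
The tensor $b$ is smooth on $U$. The connections $\nabla$ and $\nabla^1$ give the same derivative of $\bar s$. So they have the same $L^\bot$, and $f^2g$ is adapted exactly when $f^2g_0$ is.

Let $X\in L^\bot$. Then $\omega'(X)=0$ by Proposition \ref{dev}(b). Moreover $\nabla^1_Xz\in\R z+H^\bot$ is orthogonal to $\omega'(Y)z\in H\cap z^\bot$. So $b(L^\bot,\cdot)=0$.

By Proposition \ref{dev}(c), the two connections have a common parallel section of $\Lambda^kH$, and hence the same form $\nu$. If $f^2g$ is adapted, then $f^k\nu$ is parallel for both $f^2g$ and $f^2g_0$. By Lemma \ref{pert}, $f^2b$ is divergence-free. So $b$ is admissible.

\step{4} Conversely, let $b$ be admissible for a model metric $g_0$ with form $\nu$. As an endomorphism, $b$ has square zero on a dense set and hence everywhere. So $g_0+b$ is a metric of the same signature. By Lemma \ref{pert}, the pair $(g_0+b,\nu)$ satisfies the hypotheses of Lemma \ref{glue}, with $A$ the singular set of $g_0$. This yields $\cH$ with $\cE$ and $\Lambda^k\cH$ flat. The strata are unchanged, because $\nu$ determines them.

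\step{5} Let $k\geq3$. We construct admissible tensors on all of $Q$. Regard $g_0$ and $b$ as tensors on the light cone which are homogeneous of degree two and vanish on the radial direction. The vector fields
\[
Z_1=\xi_2\partial_{\eta^3}-\xi_3\partial_{\eta^2},\qquad Z_2=\xi_3\partial_{\eta^1}-\xi_1\partial_{\eta^3},\qquad Z_3=\xi_1\partial_{\eta^2}-\xi_2\partial_{\eta^1}
\]
are tangent to the cone, commute, and satisfy $\sum\xi_iZ_i=0$. For $\Theta\in C^\infty(Q)$ put
\[
b_\Theta=\sum_{i,j=1}^3(Z_iZ_j\Theta)\,d\xi_i\,d\xi_j .
\]
This tensor vanishes on all vectors with $d\xi\in\R\xi$, in particular on the radial direction. In the coordinates (\ref{chart}),
\[
\xi_1^{-2}b_\Theta=\Theta_{y^3y^3}\,dx_2^2-2\,\Theta_{y^2y^3}\,dx_2\,dx_3+\Theta_{y^2y^2}\,dx_3^2,
\]
so $b_\Theta$ is admissible. In dimension four the last expression is the ansatz of Pleba\'nski \cite{pl}, see also \cite{du}.

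Take $\Theta\neq0$ with support in the interior of a closed coordinate ball $D\subset\{\xi_1>0\}$. By (\ref{curv}) and (\ref{koszul}), the $\partial_{y^3}$-component of $W(\partial_{y^2},\partial_{x_3})\partial_{y^2}$ is $\frac12\partial_{y^2}^4\Theta$, which does not vanish identically. So the curvature of $g_0+b_\Theta$ acts nontrivially on $\cH$. Outside the support of $\Theta$, the tractor bundle is the trivial bundle with fibre $V$, and $\cH=H$. By Step 4 and the Ambrose--Singer theorem, the holonomy algebra of $D$, based at a boundary point, contains an element $A\in\fk$ with $A_{|H}\neq0$.

\step{6} Let $G$ be the connected subgroup of $SO(V)$ with Lie algebra $\fk$. It acts linearly on the admissible tensors. The span of $\operatorname{Ad}(G)A$ is an ideal of $\fk$ which projects onto the simple algebra $\mathfrak{sl}(H)$. The quotient of $\fk$ by this ideal is therefore nilpotent. But $\fk$ is perfect for $k\geq3$, so the ideal is all of $\fk$. By analyticity, the elements $\operatorname{Ad}(a)A$ already span $\fk$ when $a$ runs through any nonempty open subset of $G$.

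The flow of $Z_3$ lies in $G$ and moves $D$ into any given neighbourhood of $Q_0$. So for each compact subset of the regular set, the elements $a\in G$ for which $aD$ misses it form a nonempty open set. Inductively we find $a_1,\dots,a_m\in G$ such that the balls $a_iD$ are disjoint and the elements $\operatorname{Ad}(a_i)A$ span $\fk$. Put $b=\sum_i(a_i)_*b_\Theta$. The complement of the balls is connected, and the tractor connection of $g_0+b$ is trivial on it. So the holonomy algebra contains every $\operatorname{Ad}(a_i)A$. By Step 4 it equals $\fk$.

Finally, approximate $\Theta$ in $C^\infty(Q)$ by real-analytic functions, keeping the $a_i$ fixed. By the Ambrose--Singer theorem, $\fk$ has a basis of curvature operators transported along finitely many paths. These operators remain independent under a small perturbation, while Step 4 bounds the holonomy algebra by $\fk$. This gives the analytic examples.
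\end{proof}

\section{Application to twistor spinors}\label{secS}

Let $(M,c)$ be a connected, space- and time-oriented conformal spin manifold. We use the following standard facts, see \cite{baju,li,li2}. Twistor spinors $\varphi$ correspond bijectively to parallel spin tractors $\psi$. The distribution
\[
\ker\psi=\{h\in\cT\mid h\cdot\psi=0\}
\]
is parallel and totally lightlike if $\psi\neq0$. One has $\varphi(x)=0$ if and only if $s\cdot\psi(x)=0$, and then
\begin{equation}\label{kernel}
\ker\psi(x)=\{(\alpha,Y,0)\mid Y\cdot D^g\varphi(x)=0\},
\end{equation}
where $D^g$ is the Dirac operator. So $Z_\varphi$ is the stratum $\Sigma_0$ of $\cH=\ker\psi$, and $k=d+1$.

We also need the usual description of the subspace of the complex spinor module of $V$ which is annihilated by $H$. It is a spinor module for $E$, of dimension $2^{\lfloor r/2\rfloor}$. An element $A\in\mathfrak{so}(V)$ preserving $H$ acts on it by $\frac12\tr A_{|H}$ plus the spin action of the induced element of $\mathfrak{so}(E)$. For $r\leq1$ this subspace is spanned by a real pure spinor with kernel $H$. Let $\mathcal S_\cH$ be the corresponding parallel subbundle of the spin tractor bundle. It is flat whenever $\cE$ and $\Lambda^k\cH$ are flat.

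\begin{proof}[Proof of Theorem \ref{S}]
(a) Apply Theorems \ref{B} and \ref{C} to $\cH=\ker\psi$. This gives the normal form, and conformal flatness for $d=1$. It also shows that $\mathcal S_\cH$ is flat, of rank $2^{\lfloor n/2\rfloor-d}$. Its parallel sections give twistor spinors vanishing on $\Sigma_0$. Conversely, suppose that a parallel spin tractor is annihilated by $s$ along $\Sigma_0$. Differentiating along $\Sigma_0$ shows that it is annihilated by $\cH$ there, and hence everywhere. This gives the dimension.

(b) Here $r\leq1$, so $\cE$ is flat. The curvature annihilates $\psi$ and acts on it by $\frac12\tr\Omega_{|\cH}$. So $\Lambda^k\cH$ is flat too, and Theorem \ref{C} applies. In signatures $(2,2)$, $(3,2)$ and $(3,3)$, all nonzero real (half-)spinors are pure \cite{br}. At a zero we have $D^g\varphi\neq0$, so (\ref{kernel}) gives $d=\lfloor n/2\rfloor$. For the converse, take a local real parallel section of the flat line bundle $\mathcal S_\cH$. Its kernel is $\cH$, so the zero set of the associated twistor spinor is $\Sigma_0$.

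For the last statement take the analytic examples of Theorem \ref{C} with $k=3$. They are not conformally flat, and $S^p\times S^q$ is spin and simply connected. So $\mathcal S_\cH$ has nonzero global parallel sections, and the associated twistor spinors vanish on $Q_0\cong S^2$.
\end{proof}

\end{document}
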